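# Conditional large and moderate deviations by coin tossing

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gamboa, Klein and Prieur stated large and moderate deviation principles for a sum conditioned on the exact value of an integer-valued sum, in a triangular array. We derive both from one elementary estimate, which follows from Chebyshev's inequality and Stirling's formula. No Fourier analysis and no local or central limit theorem is needed. The moderate deviation theorem is proved as stated. The large deviation theorem, as stated in arXiv:0707.1461, is false for some arrays, and we give a counterexample. We prove it under one further condition, which the original proof uses tacitly and which is automatic when the law does not depend on the row. We show that no weaker condition on the laws suffices.

## 1. Results

### Setting

Let $(X_n,Y_n)$ take values in $\{0,1,2,\dots\}\times\mathbb R$ and converge in law to $(X,Y)$. Assume that $X$ has *span one*, meaning that the differences of its atoms generate $\mathbb Z$. Put
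$$\psi_n(s,u)=\log \mathbb E e^{sX_n+uY_n},\qquad \psi(s,u)=\log \mathbb E e^{sX+uY},\qquad \psi_X(s)=\psi(s,0).$$

Let $N=N_n\to\infty$ and $k=k_n$ be integers such that
$$k/N\to x=\psi_X'(\tau),$$
where $\tau$ is interior to the domain of $\psi_X$. Let $(S,T)$ be the sum of $N$ independent copies of $(X_n,Y_n)$. In [GKP], $N=nq_n$, $k=np_n$ and $x=p/q$.

Real random variables $V_n$ satisfy the large deviation principle (LDP) with speed $a_n\to0$ and rate function $I$ if, for all open $G$ and closed $F$,
$$\liminf a_n\log \mathbb P(V_n\in G)\ge-\inf_G I,\qquad \limsup a_n\log \mathbb P(V_n\in F)\le-\inf_F I.$$
The rate function is *good* if its sublevel sets are compact. A star denotes the Legendre transform. A convex function is *essentially smooth* if it is differentiable on the nonempty interior of its domain and the norm of its gradient tends to infinity at every boundary point.

### Large deviations

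The hypotheses of the large deviation theorem of [GKP, §2.2.2] contain the following.

> **(A)** $\psi$ is essentially smooth, and $\psi_n(\tau,u)\to\psi(\tau,u)<\infty$ for every $u\in\mathbb R$.

Under (A), the equation $\partial_s\psi(s,u)=x$ has a unique solution $s=\sigma(u)$ for each $u$ (Section 3, Step 1), and $\sigma(0)=\tau$. The further condition is that the transforms converge up to this point.

> **(H)** $\psi_n(s,u)\to\psi(s,u)$ for all $u\in\mathbb R$ and $s<\sigma(u)$.

This is automatic if the law of $(X_n,Y_n)$ does not depend on $n$. It also holds for occupancy arrays, where $X_n$ is Poisson with mean $\lambda_n\to\lambda>0$ and $Y_n=f(X_n)$ with $f$ bounded.

**Theorem 1.** *Assume (A) and (H). Conditionally on $S=k$, the variables $T/N$ satisfy the LDP with speed $1/N$ and good rate function*
$$I(y)=\psi^*(x,y)-\psi_X^*(x).$$

The statement in [GKP] omits (H), and Section 5 gives a counterexample to that statement. The next result shows that (H) is exactly what is missing.

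**Proposition 2.** *Assume (A).*

1. *The lower bound for open sets in Theorem 1 holds without (H).*
2. *If (H) fails, there are positive integers $r_n$ such that the conclusion of Theorem 1 fails when $(N_n,k_n)$ is replaced by $(r_nN_n,r_nk_n)$.*

This replacement preserves every hypothesis of [GKP]. Thus Theorem 1 covers every sequence of laws and ratios $k_n/N_n$ for which their conclusion holds at all the sample sizes they allow.

### Moderate deviations

Here the only assumption is the following.

> **(M)** The functions $\psi_n$ are uniformly bounded above on a neighbourhood of $(\tau,0)$.

Let $\Gamma$ be the Hessian of $\psi$ at $(\tau,0)$, which is the covariance matrix of $(X,Y)$ under the law tilted by $e^{\tau X}$. The regression slope and residual variance are
$$\beta=\Gamma_{12}/\Gamma_{11},\qquad \alpha^2=\Gamma_{22}-\Gamma_{12}^2/\Gamma_{11}.$$
For large $n$, let $\tau_n$ solve $\partial_s\psi_n(\tau_n,0)=k/N$. Put $m_n=\partial_u\psi_n(\tau_n,0)$, the mean of $Y_n$ under the law tilted by $e^{\tau_nX_n}$.

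**Theorem 3.** *Assume (M), and let $a_n\to0$ with $Na_n\to\infty$. Conditionally on $S=k$, the variables $\sqrt{a_n/N}\,(T-Nm_n)$ satisfy the LDP with speed $a_n$ and good rate function $y^2/(2\alpha^2)$.*

If $\alpha=0$, the rate function is $0$ at the origin and $+\infty$ elsewhere. Theorem 3 contains the moderate deviation theorem of [GKP, §2.2.3], as we check in Section 5.

### Previous work and what is new

Janson [J] proved a central limit theorem for these conditioned sums. Klein, Lagnoux and Petit [KLP] proved a Berry–Esseen bound and treated summands without exponential moments; for the present setting they refer to [GKP]. Van Zuijlen [Z] gave abstract criteria for conditional LDPs and verified them for empirical measures on finite alphabets. La Cour and Schieve [LS] treated conditioning on sets with nonempty interior.

The only earlier argument I know at the present level of generality is that of [GKP]. It uses Bartlett's Fourier formula, a local limit theorem for arrays, and a saddle-point refinement of that theorem. It then uses two convex duality steps for large deviations, and the implicit function theorem with a third-order expansion for moderate deviations. Its local theorem applies at the mean, so each tilted law in each row has to be centred exactly at $k/N$.

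The simplification here is to **give up exact centring**. A Gaussian lower bound with crude constants holds at distances up to order $N$ from the mean, and it is easier to prove than a local limit theorem. With it, large deviations need only a tilt independent of $n$, and moderate deviations need only a tilt along a straight line. All the tools just listed disappear. The complete proofs of Theorems 1 and 3 are Sections 2–4. The counterexample and Proposition 2 also appear to be new.

Exponential tilting is Cramér's method, and the regression residual appears in [J] and [GKP]. Extracting fair coins from a sum is the Bernoulli-part method of Kolmogorov [K] and McDonald (see [DM]). The variable $W$ in Section 2 is also used by Giuliano and Weber [GW], who apply a normal approximation to it. We need only its variance.

As in [GKP], the last step is the one-dimensional Gärtner–Ellis theorem [DZ, Theorem 2.3.6]:

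> If $a_n\log \mathbb E e^{uV_n/a_n}\to\Lambda(u)$ for all $u\in\mathbb R$, with $\Lambda$ finite and differentiable, then $V_n$ satisfies the LDP with speed $a_n$ and good rate function $\Lambda^*$.

## 2. The coin lemma

**Lemma 4.** *Let $\mu_n$ be probability laws on $\mathbb Z$ with bounded variances, converging pointwise to a law of span one. There are $c,C>0$ such that, for all large $n$ and $N$ and every integer $k$ with $\Delta:=|k-N\operatorname{mean}(\mu_n)|\le cN$,*
$$\frac{c}{\sqrt N}\,e^{-C\Delta^2/N}\le\mu_n^{*N}(k)\le\frac{C}{\sqrt N}.$$

*Proof.* For fair coins, Stirling's formula gives an absolute constant $c_0>0$ with
$$\frac{c_0}{\sqrt m}\,e^{-4(j-m/2)^2/m}\le 2^{-m}\binom mj\le\frac1{\sqrt m}\qquad(m\ge1,\ 0\le j\le m).\tag{1}$$
For the exponent, put $p=j/m$ and use $p\log(2p)+(1-p)\log(2-2p)\le(2p-1)^2$.

Since the limit law has span one, it has atoms $z_i,z_i'$ with $\sum_{i=1}^d(z_i'-z_i)=1$ for some $d$. Put $z=\sum z_i$. For some fixed $\rho\in(0,1)$ and all large $n$, the law $\mu_n^{*d}$ gives mass at least $\rho/2$ to both $z$ and $z+1$. It can therefore be sampled as follows: with probability $\rho$, take $z$ plus a fair $\{0,1\}$-coin, and otherwise sample from a residual law.

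Generate $S\sim\mu_n^{*N}$ from $\lfloor N/d\rfloor$ such blocks and the leftover summands. Let $K$ be the number of coins used. Let $W$ be the value $S$ would have if every coin were replaced by $1/2$. Given $(K,W)$, the variable $S-W+K/2$ is binomial $(K,1/2)$. Hence $\mathbb EW=\mathbb ES$ and $\operatorname{Var}W\le\operatorname{Var}S\le BN$ for a constant $B$.

The variable $K$ is binomial $(\lfloor N/d\rfloor,\rho)$. With $\gamma=\rho/(2d)$, Chebyshev's inequality gives
$$\mathbb P(K<\gamma N)=O(1/N),\qquad \mathbb P\big(|W-\mathbb ES|>2\sqrt{BN}\big)\le\tfrac14 .$$
By (1), $\mathbb P(S=k)\le O(1/N)+(\gamma N)^{-1/2}$, which is the upper bound.

For the lower bound, let $\Delta\le\gamma N/4$ and let $N$ be large. With probability at least $1/2$,
$$\gamma N\le K\le N\qquad\text{and}\qquad |k-W|\le\Delta+2\sqrt{BN}\le K/2 .$$
On this event, (1) applied to the integer $j=k-W+K/2$ gives
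$$\mathbb P(S=k\mid K,W)\ge\frac{c_0}{\sqrt N}\exp\Big(-\frac{8\Delta^2+32BN}{\gamma N}\Big).$$
Take expectations. ∎

We apply the lemma through one identity. Define
$$Z_n(u)=\mathbb E[e^{uT};\,S=k],\qquad w_n^{s,u}(j)=\mathbb E[e^{sj+uY_n};\,X_n=j].$$
The weight $w_n^{s,u}$ has total mass $e^{\psi_n(s,u)}$. By independence, for every $s$,
$$Z_n(u)=e^{-sk}\,(w_n^{s,u})^{*N}(k).\tag{2}$$
The conditional Laplace transform of $T$ is $Z_n(u)/Z_n(0)$.

## 3. Proof of Theorem 1

**Step 1: the point $\sigma(u)$ exists.** The domain of $\psi$ is convex. It contains $(-\infty,\tau]\times\mathbb R$, by (A) and because $X\ge0$. Its interior is therefore $(-\infty,b)\times\mathbb R$ for some $b\in(\tau,\infty]$.

Fix $u$. The function $g(s)=\psi(s,u)-sx$ is strictly convex on $(-\infty,b)$. Since $x$ is the mean of a tilted law of $X$, there are atoms of $X$ on both sides of $x$. Hence $g(s)\to\infty$ as $s\to\pm\infty$.

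Suppose $b<\infty$ and $\tau\le s<b$. The tangent plane of $\psi$ at $(s,u)$ lies below $\psi$ at $(\tau,u\pm1)$, and $\psi(s,u)\ge\psi(\tau,u)$. So
$$|\partial_u\psi(s,u)|\le\max_\pm\psi(\tau,u\pm1)-\psi(\tau,u)+(b-\tau)\,\partial_s\psi(s,u).$$
Essential smoothness then forces $g'(s)\to\infty$ as $s\uparrow b$.

Whether or not $b$ is finite, $g$ thus has a unique critical point $\sigma(u)<b$. Put
$$h(u)=\min_{s\in\mathbb R}\,[\psi(s,u)-sx]=\psi(\sigma(u),u)-\sigma(u)x .$$

**Step 2: $N^{-1}\log Z_n(u)\to h(u)$.** Fix $u$ and write $\sigma=\sigma(u)$. By (2),
$$Z_n(u)\le e^{N\psi_n(s,u)-sk}.\tag{3}$$
Apply (H) with $s<\sigma$ and then let $s\uparrow\sigma$. This gives $\limsup N^{-1}\log Z_n(u)\le h(u)$, and it is the only use of (H).

For the lower bound, put
$$w_n=w_n^{\sigma,u},\qquad w(j)=\mathbb E[e^{\sigma j+uY};\,X=j],\qquad v_n=\min(w_n,w).$$
Fatou's lemma for convergence in law gives $\liminf w_n(j)\ge w(j)$, so $v_n\to w$ pointwise. Also $\sum_j(1+j^2)w(j)<\infty$, because $\sigma<b$.

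By dominated convergence, the total mass $|v_n|$ tends to $e^{\psi(\sigma,u)}$, and the laws $\mu_n=v_n/|v_n|$ have bounded variances and means tending to $\partial_s\psi(\sigma,u)=x$. Their limit has the same atoms as $X$. So Lemma 4 applies with $\Delta=o(N)$, and (2) gives
$$Z_n(u)\ge e^{-\sigma k}\,|v_n|^N\mu_n^{*N}(k)=e^{Nh(u)+o(N)}.\tag{4}$$

**Step 3: conclusion.** We have shown that
$$N^{-1}\log\mathbb E[e^{uT}\mid S=k]\to\Lambda(u):=h(u)-h(0).$$
This limit is finite and convex. At each $u$, the smooth function $v\mapsto\psi(\sigma(u),v)-\sigma(u)x$ lies above $h$ and touches it. A convex function cannot have a corner at such a point, so $\Lambda$ is differentiable. Since $h(0)=-\psi_X^*(x)$, the Gärtner–Ellis theorem gives the LDP with good rate function
$$\Lambda^*(y)=\sup_{s,u}\,[sx+uy-\psi(s,u)]+h(0)=I(y).\qquad∎$$

## 4. Proof of Theorem 3

Let $U$ be an open neighbourhood as in (M). If $\theta_n\to\theta\in U$, then (M) makes $X_n^iY_n^je^{\theta_n\cdot(X_n,Y_n)}$ uniformly integrable for fixed $i,j\ge0$. Hence $\psi_n$ and its derivatives at $\theta_n$ converge to those of $\psi$ at $\theta$, and the corresponding tilted laws converge. Since $\psi_X'$ is strictly increasing, it follows that $\tau_n$ exists for large $n$ and tends to $\tau$.

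Fix $u\in\mathbb R$ and put
$$t=\frac{u}{\sqrt{Na_n}}\to0,\qquad \theta_n=(\tau_n-\beta t,\;t).$$
On the segment from $(\tau_n,0)$ to $\theta_n$, the Hessian of $\psi_n$ is $\Gamma+o(1)$. The matrix $\Gamma$ maps $(-\beta,1)$ to $(0,\alpha^2)$. Taylor's formula therefore gives
$$\partial_s\psi_n(\theta_n)=\frac kN+o(t),$$
$$\psi_n(\theta_n)=\psi_n(\tau_n,0)+t\Big(m_n-\beta\frac kN\Big)+\frac{\alpha^2t^2}2+o(t^2).$$

By the first formula, Lemma 4 applies to $\mu_n=e^{-\psi_n(\theta_n)}w_n^{\theta_n}$ with $\Delta=o(N)$ and $\Delta^2/N=o(1/a_n)$. Since constants are also $o(1/a_n)$,
$$\log\mu_n^{*N}(k)=-\tfrac12\log N+o(1/a_n).$$
Insert this and the second formula into (2), with $s=\tau_n-\beta t$:
$$\log Z_n(t)=N\psi_n(\tau_n,0)-\tau_nk-\tfrac12\log N+Ntm_n+\frac{\alpha^2u^2}{2a_n}+o(1/a_n).$$
Subtract the same equation for $u=0$. The first three terms cancel, leaving
$$a_n\log\mathbb E\big[e^{t(T-Nm_n)}\mid S=k\big]\to\frac{\alpha^2u^2}{2}.$$
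As $t=(u/a_n)\sqrt{a_n/N}$, the Gärtner–Ellis theorem finishes the proof. ∎

## 5. The hypotheses of [GKP] and the necessity of (H)

Nothing in this section is used in the proofs above. All comparisons are with the arXiv version of [GKP]; I have not compared the journal text.

### The moderate deviation hypotheses imply (M)

Among other things, [GKP] assumes that $\mathbb E e^{sX_n+v(Y_n-m_n)}\le C$ for all $n$ and all $(s,v)$ near $(\tau,0)$. By tightness, there is an $L$ with $\mathbb P(X_n\le L,\ |Y_n|\le L)\ge1/2$ for all $n$. Take $s=\tau$ and $v=\pm\eta$ with $\eta>0$ small. Then
$$\tfrac12e^{-(|\tau|+\eta)L+\eta|m_n|}\le C .$$
So $m_n$ is bounded, and (M) follows.

### A counterexample to the large deviation statement

The large deviation theorem of [GKP] assumes the following.

- Each $X_n$ has span one, and $k/N$ is interior to the range of $\partial_s\psi_n(\cdot,0)$.
- The function $\psi$ is essentially smooth, and $Y_n$ and $Y$ have all exponential moments.
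- For some $r>0$ and all $|s-\tau|\le r$ and $u\in\mathbb R$, the expectations below exist and
$$\sup_{t\in\mathbb R}\big|\mathbb E e^{(s+it)X_n+uY_n}-\mathbb E e^{(s+it)X+uY}\big|\to0.\tag{5}$$

Taking $s=\tau$ and $t=0$ gives (A).

Now take $N=k=n$, and let $X$ be Poisson with mean $1$. Let $X_n=n$ with probability $e^{-2n}$, and otherwise let $X_n$ be a copy of $X$. Put $Y_n=\mathbf 1_{\{X_n=0\}}$ and $Y=\mathbf 1_{\{X=0\}}$. Then $x=1$, $\tau=0$, and
$$\psi(s,u)=\log\big(e^{e^s}-1+e^u\big)-1$$
is finite and smooth everywhere. For $|s|\le1$, the supremum in (5) is at most $e^{-n}+e^{-2n+\psi(1,u)}$. All the listed hypotheses hold.

Choosing $u=e^s$ in the Legendre transform gives $I(1)\ge s+1-\log2$ for every $s$, so $I(1)=\infty$. By lower semicontinuity, $I\ge4$ on some interval $F=[1-\eta,1]$ with $\eta>0$. But the first summand of $S$ can equal $n$ while all the others vanish. For large $n$, this gives
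$$\mathbb P(T/n\in F\mid S=n)\ge e^{-2n}\Big(\frac{1-e^{-2n}}{e}\Big)^{n-1}=e^{-3n+O(1)}.$$
So the upper bound of the LDP fails. The mechanism is condensation under size-dependent weights, which is familiar from zero-range processes [GS].

The gap in [GKP] occurs where the second lemma of their §3.2 is applied to the law of $X_n$ tilted by $e^{uY_n}$. That lemma needs (5) for $s$ near $\sigma(u)$, which would imply (H). It is checked only for $s$ near $\tau$.

### Proof of Proposition 2

We first record two consequences of (A) alone. By (4), and by (3) with $s=\tau$,
$$Z_n(0)=e^{Nh(0)+o(N)}.\tag{6}$$
Also, $\mathbb E[e^{2uY_n};X_n=j]\le e^{\psi_n(\tau,2u)-\tau j}$ is bounded for large $n$. Uniform integrability then gives
$$w_n^{s,u}(j)\to\mathbb E[e^{sj+uY};X=j]\qquad\text{for all }s,u,j.\tag{7}$$

*Part 1.* By (7) and a diagonal argument, we can choose $L_n\to\infty$ so slowly that
$$\mathbb E[e^{sX_n+uY_n};X_n\le L_n]\to e^{\psi(s,u)}$$
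at all rational points of $(-\infty,b)\times\mathbb R$. By convexity, this convergence holds at all points of that set. Hence the laws of $(X_n,Y_n)$ conditioned on $X_n\le L_n$ satisfy (A) and (H), with the same limit $(X,Y)$.

Write $\mathbb P'$ for probabilities in this new array. For open $G$, Theorem 1 and (6), applied to $\mathbb P'$, give
$$\mathbb P(T/N\in G,\,S=k)\ge\mathbb P(X_n\le L_n)^N\,\mathbb P'(T/N\in G,\,S=k)\ge e^{N(h(0)-\inf_GI)+o(N)}.$$
Divide by $Z_n(0)$ and use (6) again.

*Part 2.* Suppose (H) fails at $(s,u)$, where $s=\sigma(u)-2\delta$ and $\delta>0$. Use the notation $\sigma,w_n,v_n,\mu_n$ of Section 3, Step 2. We have
$$e^{\psi_n(s,u)}=\sum_je^{-2\delta j}w_n(j).$$
If there were a $J$ with $w_n(j)\le e^{\delta j}$ for all $n,j\ge J$, then (7) and dominated convergence would give $\psi_n(s,u)\to\psi(s,u)$. So along a subsequence there are $j_n\to\infty$ with $w_n(j_n)>e^{\delta j_n}$.

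Take $r_n=j_n$ on this subsequence and $r_n=1$ elsewhere, and write $N,k$ for the enlarged sizes. Along the subsequence, $j_n=o(N)$. Fix a small $\varepsilon>0$ and put $\ell=\lfloor\varepsilon N/j_n\rfloor$, so that $\ell=o(N)$ and $\ell j_n=\varepsilon N+o(N)$.

In (2), keep only the terms in which the first $\ell$ summands equal $j_n$. Lemma 4 applies to the remaining summands with $\Delta=\varepsilon N+o(N)$, and gives
$$Z_n(u)\ge e^{-\sigma k}\,w_n(j_n)^\ell\,|v_n|^{N-\ell}\,\mu_n^{*(N-\ell)}(k-\ell j_n)\ge e^{N(h(u)+\delta\varepsilon-C\varepsilon^2)+o(N)}.$$
For small $\varepsilon$, this and (6) yield
$$\limsup N^{-1}\log\mathbb E[e^{uT}\mid S=k]>\Lambda(u).\tag{8}$$

Suppose the LDP held with good rate function $I=\Lambda^*$. Varadhan's lemma [DZ, Theorem 4.3.1] states that the sequence in (8) then converges to $\sup_y[uy-I(y)]$, provided the same limsup with $2u$ in place of $u$ is finite. That proviso follows from (6) and from (3) with $s=\tau$. Since $\sup_y[uy-\Lambda^*(y)]\le\Lambda(u)$, this contradicts (8). ∎

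## References

[DM] B. Davis and D. McDonald, *An elementary proof of the local central limit theorem*, J. Theoret. Probab. 8 (1995), 693–701.

[DZ] A. Dembo and O. Zeitouni, *Large Deviations Techniques and Applications*, 2nd ed., Springer, 1998.

[GKP] F. Gamboa, T. Klein and C. Prieur, *Conditional large and moderate deviations for sums of discrete random variables. Combinatoric applications*, arXiv:0707.1461; Bernoulli 18 (2012), 1341–1360.

[GS] S. Grosskinsky and G. M. Schütz, *Discontinuous condensation transition and nonequivalence of ensembles in a zero-range process*, J. Stat. Phys. 132 (2008), 77–108.

[GW] R. Giuliano and M. Weber, *Approximate local limit theorems with effective rate and application to random walks in random scenery*, arXiv:1412.3980.

[J] S. Janson, *Moment convergence in conditional limit theorems*, J. Appl. Probab. 38 (2001), 421–437.

[K] A. N. Kolmogorov, *Sur les propriétés des fonctions de concentrations de M. P. Lévy*, Ann. Inst. H. Poincaré 16 (1958), 27–34.

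[KLP] T. Klein, A. Lagnoux and P. Petit, *A conditional Berry-Esseen bound and a conditional large deviation result without Laplace transform. Application to hashing with linear probing*, arXiv:1503.08848.

[LS] B. R. La Cour and W. C. Schieve, *A general conditional large deviation principle*, J. Stat. Phys. (2015); arXiv:2104.12024.

[Z] W. van Zuijlen, *Large deviations of continuous regular conditional probabilities*, arXiv:1605.05192.
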